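\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cent}{\mathfrak{c}}
\newcommand{\shape}{\mathfrak{s}}
\newcommand{\pu}{\overline{p}}
\newcommand{\pl}{\underline{p}}
\newcommand{\e}{\varepsilon}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\MA}{\mathrm{MA}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
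\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\as}{as}

\begin{document}

\title{Exponential rate and limit shape of\\ Poisson hyperplane cells with many facets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(Z)$ be the number of facets of the typical cell $Z$ of a stationary Poisson
hyperplane tessellation in $\R^d$. We prove that $n^{\frac2{d-1}}\P(f(Z)=n)^{1/n}$
converges for every directional distribution. The limit is given by an isoperimetric
problem for a weighted affine surface area, and it is positive exactly when the
directional distribution is not singular. The convergence can be arbitrarily slow, even
for continuous positive densities. This answers a question of Bonnet, Calka and Reitzner
in the negative.

Cells with many facets, and cells with large $\Phi$-content, are shown to concentrate at
the solutions of the isoperimetric problem. The solution is unique for every square
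integrable directional density, and it is the ball in the isotropic case.
\end{abstract}

\section{Introduction}

A stationary Poisson hyperplane process in $\R^d$, $d\ge2$, is specified by an intensity
$\gamma>0$ and a directional distribution $\varphi$. The latter is an even probability
measure on the unit sphere $\Sp$ which is not concentrated on a great subsphere. The
hyperplanes cut space into convex polytopes. We study the typical cell $Z$ of this
tessellation on the event that its number of facets $f(Z)$ is large.

Bonnet, Calka and Reitzner \cite{BCR} proved that $n^{2/(d-1)}\P(f(Z)=n)^{1/n}$ is
bounded above for every $\varphi$. They also bounded it away from zero when $\varphi$ is
\emph{well spread}, that is, when $\varphi$ dominates a positive multiple of the spherical
Lebesgue measure $\sigma$ on some cap. In that setting they asked whether
\begin{equation}\label{eq:question}
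  \ln\P(f(Z)=n)=-\frac2{d-1}\,n\ln n+cn+\Theta(\ln n).
\end{equation}
To our knowledge their bounds are the best ones available, and even the existence of the
coefficient $c$ has been open. For the isotropic process in the plane, Hilhorst and Calka
\cite{HC} derived \eqref{eq:question} with $c=\ln(\pi^2e^2)$, by an expansion which they
describe as not mathematically rigorous.

Our main theorem identifies $c$ in all dimensions, with no assumption on $\varphi$. Let
$g$ be the density of the absolutely continuous part of $\varphi$ with respect to
$\sigma$. For a compact convex set $K$, let $h_K$ be its support function and $R_K(u)$ the
product of its principal radii of curvature at the normal $u$, which exists almost
everywhere. Put
\[
  \Phi(K)=\int_{\Sp}h_K\dint\varphi,\qquad
  \Omega(K)=\int_{\Sp}g^{\frac{d-1}{d+1}}R_K^{\frac1{d+1}}\dint\sigma .
\]
The first quantity is the \emph{$\Phi$-content} of $K$. The second is a mixed affine
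surface area in the sense of Lutwak \cite{Lu87}.

\begin{theorem}\label{thm:main}
There is a constant $\tau_d\in(0,\infty)$, depending only on $d$, such that for every
directional distribution $\varphi$,
\[
  \lim_{n\to\infty}n^{\frac2{d-1}}\,\P(f(Z)=n)^{\frac1n}
  =\Lambda_\varphi:=\tau_d\,\max_K\frac{\Omega(K)^{\frac{d+1}{d-1}}}{\Phi(K)},
\]
where $K$ runs through the convex bodies in $\R^d$. In particular $\Lambda_\varphi>0$ if
and only if $\varphi$ is not singular with respect to $\sigma$.
\end{theorem}

Thus for every non-singular $\varphi$,
\begin{equation}\label{eq:expansion}
  \ln\P(f(Z)=n)=-\frac2{d-1}\,n\ln n+n\ln\Lambda_\varphi+o(n),
\end{equation}
and for singular $\varphi$ no lower bound of the form $c^nn^{-2n/(d-1)}$ holds. The
constant $\tau_d$ is defined in \eqref{eq:tau}. The maximum can be computed in the
isotropic case and in the plane.

\begin{theorem}\label{thm:values}
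\begin{enumerate}
\item[(i)] We have $\Lambda_\varphi\le\tau_d\,\sigma(\Sp)^{2/(d-1)}$. Equality holds if
and only if $\varphi$ is the surface area measure of an ellipsoid, in particular in the
isotropic case.
\item[(ii)] For $d=2$ we have $\tau_2=e^2/4$ and
\[
  \Lambda_\varphi=\frac{e^2}4\Big(\int_{\mathbb S^1}\sqrt{g/\zeta}\dint\sigma\Big)^2,
  \qquad\text{where }\ \zeta(u)=\frac14\int_{\mathbb S^1}|\det(u,v)|\dint\varphi(v).
\]
\end{enumerate}
\end{theorem}

In the isotropic planar case this gives $\Lambda_\varphi=\pi^2e^2$, the value predicted in
\cite{HC}. Next we show that the error term in \eqref{eq:expansion} is best possible. Let
$\cG$ be the set of even, continuous, strictly positive probability densities on $\Sp$.
With the uniform metric it is a Baire space.

\begin{theorem}\label{thm:error}
Let $d\ge2$ and let $(\e_n)$ be any sequence tending to zero. For all $g\in\cG$ outside a
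meagre set, the directional distribution $\varphi=g\sigma$ satisfies
\[
  \ln\P(f(Z)=n)\ge-\frac2{d-1}\,n\ln n+n\ln\Lambda_\varphi+\e_nn
  \qquad\text{for infinitely many }n.
\]
\end{theorem}

These distributions are well spread, so \eqref{eq:question} is false as posed, in every
dimension.

\medskip
We turn to the shape $\shape(Z)$, which is $Z$ centred and rescaled to $\Phi$-content one.
Kendall's problem asks for the limit shape of large cells. It has been solved for many
notions of size \cite{HRS,HS}, but the number of facets and the $\Phi$-content were left
open. For these two, it is shown in \cite{BCR} that the cell is unlikely to be close to a
set of dimension less than $\lceil(d-1)/2\rceil$. Let $\cE_\varphi$ be the set of shapes
which attain the maximum in Theorem~\ref{thm:main} and are limits of polytopes with facet
normals in $\supp\varphi$. Distances below are Hausdorff distances.

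\begin{theorem}\label{thm:shape}
Assume that $\varphi$ is not singular.
\begin{enumerate}
\item[(i)] The set $\cE_\varphi$ is non-empty and compact. For every $\e>0$ there is $c>0$
such that, for all large $n$,
\[
  \P\big(d_H(\shape(Z),\cE_\varphi)\ge\e\ \big|\ f(Z)=n\big)\le e^{-cn}.
\]
\item[(ii)] If $d=2$, or if $\varphi$ has a square integrable density, then $\cE_\varphi$
consists of a single centrally symmetric convex body. In the isotropic case this body is
the unit ball.
\end{enumerate}
\end{theorem}

Part (i) comes from a large deviation principle for the shape, Theorem~\ref{thm:ldp}. That
principle also gives the exact constant in the tail bounds for $\Phi(Z)$ of
\cite[Theorem~1.4]{BCR}, and the shape of cells with large $\Phi$-content.

\begin{theorem}\label{thm:big}
For every $\varphi$, as $a\to\infty$,
\[
  \ln\P(\Phi(Z)>a)=-\gamma a+\Big(\frac{d+1}{d-1}\,e^{-\frac2{d+1}}
  \Lambda_\varphi^{\frac{d-1}{d+1}}+o(1)\Big)(\gamma a)^{\frac{d-1}{d+1}}.
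\]
If $\varphi$ is not singular, then for every $\e>0$ there is $c>0$ such that, for all
large $a$,
\[
  \P\big(d_H(\shape(Z),\cE_\varphi)\ge\e\ \big|\ \Phi(Z)>a\big)
  \le\exp\big(-c\,(\gamma a)^{\frac{d-1}{d+1}}\big).
\]
\end{theorem}

In particular, isotropic cells with many facets or with large mean width are nearly
spherical. Theorems~\ref{thm:main}, \ref{thm:shape} and \ref{thm:big} also hold for the
cell containing the origin, see Remark~\ref{rem:zero}. Three questions are not settled
here: the numerical value of $\tau_d$ for $d\ge3$, the validity of \eqref{eq:question} for
smooth densities such as the isotropic one, and the uniqueness of the limit shape when
$d\ge3$ and $\varphi$ has no square integrable density.

\medskip
The model for Theorems~\ref{thm:main} and \ref{thm:shape} is the work of B\'ar\'any
\cite{Ba} on random points in convex position in the plane, where the affine perimeter
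determines the rate and the limit shape. That work rests on an exact planar formula, which
we replace by superadditivity. Elvey Price and Park \cite{EP} recently obtained a linear
term and a limit shape for random antichains in $[0,1]^d$, also by cutting into local
problems and gluing. From \cite{BCR} we take the Complementary Theorem and the idea of
integrating out one facet of small influence at a time. The use of the volume product in
Lemma~\ref{lem:packing} follows an idea of Arya, da Fonseca and Mount \cite{AFM}. The
uniqueness proof adapts an argument of Trudinger and Wang \cite[Lemma~2.3]{TW}.

Section~\ref{sec:notation} contains the notation, the Complementary Theorem and the
configuration volumes to which the problem is reduced. Section~\ref{sec:interp} determines
the growth of these volumes near a given convex body. Theorems~\ref{thm:main} to
\ref{thm:shape} are proved in Section~\ref{sec:many}, and Theorem~\ref{thm:big} in
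Section~\ref{sec:big}.

\section{Notation and the Complementary Theorem}\label{sec:notation}

\subsection{Setting and notation}

Throughout,
\[
  m=d-1,\qquad \alpha=\frac m{m+2},\qquad \beta=\frac1{m+2},\qquad
  \text{so that }\ \alpha+2\beta=1,\quad \frac1\alpha=1+\frac2m .
\]
We write $|E|$ for the Lebesgue measure of $E$, $\Leb_E$ for Lebesgue measure restricted
to $E$, and $\|\nu\|$ for the total variation of a measure $\nu$. The closed unit balls of
$\R^m$ and $\R^d$ are $B$ and $B^d$. A convex body is a compact convex set with interior
points. Our reference for convex geometry is \cite{Sch}.

Let $K\subset\R^d$ be compact and convex, with surface area measure $S_K$. For $u\in\Sp$
we identify $u^\perp$ with $\R^m$ and use the chart
\[
  \pi_u(x)=\frac{u+x}{\sqrt{1+\|x\|^2}},\qquad h_K^u(x)=h_K(u+x),\qquad x\in u^\perp .
\]
By Alexandrov's theorem, for almost every $u$ the convex function $h^u_K$ has a second
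order Taylor expansion at $0$, with a positive semidefinite Hessian $A_K(u)$. The function
$R_K=\det A_K$ is the density of the absolutely continuous part of $S_K$, see \cite{Hug}
and \cite[Section~10.5]{Sch}. Since $A_{K+L}=A_K+A_L$, we have
$\Omega(K+L)\ge\Omega(K)$. The functional $\Omega$ is translation invariant, homogeneous
of degree $\alpha$, and zero on sets without interior points. Comparison of Taylor
expansions shows that
\begin{equation}\label{eq:contact}
  K\subset M\quad\Longrightarrow\quad R_K\le R_M\ \text{ almost everywhere on }\{h_K=h_M\}.
\end{equation}

A positively homogeneous function which is locally convex on $\R^d\setminus\{0\}$ is a
support function. Hence a convex function on $u^\perp$ which equals $h_K^u$ outside a
compact set $E$ is of the form $h_M^u$, where $M$ is compact and convex and $h_M=h_K$ on
$\Sp\setminus\pi_u(E)$. Modifications of this kind on disjoint compact subsets of the
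sphere can be made simultaneously.

As centre $\cent(K)$ we take the Steiner point. It is continuous in $K$ and lies in the
relative interior of $K$. The shape of $K$ is $\shape(K)=(K-\cent(K))/\Phi(K)$. Let $\cS$
be the set of compact convex sets with centre $0$ and $\Phi$-content $1$. It is compact,
because $\Phi$ is bounded below by a multiple of the diameter. Borrowing a term from
\cite{HS}, we call $K$ \emph{adapted} if it is a limit of polytopes whose outer facet
normals lie in $\supp\varphi$. The adapted members of $\cS$ form a compact set
$\cS_\varphi$, and $\shape(Z)\in\cS_\varphi$ almost surely. For $K\in\cS$ put
\[
  \Lambda(K)=\tau_d\,\Omega(K)^{1/\alpha},\qquad\text{so that }\quad
  \cE_\varphi=\{K\in\cS_\varphi:\Lambda(K)=\Lambda_\varphi\}.
\]

\subsection{Complementary Theorem}

We identify $(u,t)\in\Sp\times\R$ with the halfspace $\{z:\langle z,u\rangle\le t\}$, and
give the halfspaces the measure $\varphi\otimes\Leb$. The process is normalized so that
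the mean number of hyperplanes hitting $K$ is $\gamma\Phi(K)$. For a Borel set $\cD$ of
polytopes, let $n!\,\mu_n(\cD)$ be the measure of the $n$-tuples of halfspaces whose
intersection belongs to $\cD$ and has $n$ facets. For Borel $S\subset\cS$ put
\[
  M_n(S)=\mu_n\big(\cent(P)\in[0,1]^d,\ \Phi(P)<1,\ \shape(P)\in S\big).
\]
Translation invariance and homogeneity give
\begin{equation}\label{eq:scaling}
  \mu_n\big(\cent(P)\in A,\ \Phi(P)<b,\ \shape(P)\in S\big)=|A|\,b^{n-d}M_n(S).
\end{equation}
By the Mecke formula, the cells with $n$ facets have intensity measure
$\gamma^ne^{-\gamma\Phi}\mu_n$. Together with \eqref{eq:scaling} this yields the following
statement, whatever the choice of the centre.

\begin{theorem}[{\cite[Theorem~2.2]{BCR}}]\label{thm:compl}
There is $c_\varphi>0$ such that for $n\ge d+1$ and Borel $S\subset\cS$,
\[
  \P(f(Z)=n,\ \shape(Z)\in S)=c_\varphi\,(n-d)!\,M_n(S).
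\]
Given $f(Z)=n$, the variable $\Phi(Z)$ is independent of $\shape(Z)$ and has the gamma
distribution with shape parameter $n-d$ and rate $\gamma$.
\end{theorem}

\subsection{Configuration volumes}

Let $X$ be $\R^m$ or $\Sp$, let $\nu$ be a finite Borel measure on $X$, and let $\cF$ be a
class of continuous functions on $X$. A tuple $(x_i,y_i)_{i\le n}$ in $X\times\R$ is
\emph{admissible} if some $\psi\in\cF$ satisfies $\psi(x_i)=y_i$ for all $i$. All our
classes are $\sigma$-compact for locally uniform convergence, so the admissible tuples
form a Borel set. Denote its $(\nu\otimes\Leb)^n$-measure by $n!\,W_n(\nu,\cF)$, and put
$W_0=1$ and $\Xi(\nu,\cF)=\sum_{n\ge0}W_n(\nu,\cF)$. Then
$\Xi(\lambda\nu,\cF)=\sum_n\lambda^nW_n(\nu,\cF)$, and we set
\[
  \pu(\nu,\cF)=\limsup_{\lambda\to\infty}\frac{\ln\Xi(\lambda\nu,\cF)}{\lambda^\alpha},
  \qquad
  \pl(\nu,\cF)=\liminf_{\lambda\to\infty}\frac{\ln\Xi(\lambda\nu,\cF)}{\lambda^\alpha}.
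\]
Four properties follow directly from the definition.
\begin{enumerate}
\item[(W1)] $\Xi$ is increasing in $\nu$ and in $\cF$, and depends only on the
restrictions of the functions to a set carrying $\nu$. The value of $\pu$ on a finite
union of classes is the largest of its values on these classes.
\item[(W2)] Subtuples of admissible tuples are admissible. Hence $W_{n+k}\le W_nW_k$ and
$\Xi(\nu_1+\nu_2,\cF)\le\Xi(\nu_1,\cF)\,\Xi(\nu_2,\cF)$.
\item[(W3)] For fixed functions $a>0$ and $b$ on $X$ we have
$\Xi(\nu,a\cF+b)=\Xi(a\nu,\cF)$.
\item[(W4)] Let $\nu_1,\dots,\nu_k$ be carried by disjoint sets $X_1,\dots,X_k$. Suppose
that for any $\psi_i\in\cF_i$, $i\le k$, some $\psi\in\cF$ agrees with $\psi_i$ on $X_i$
for every $i$. Then $\Xi(\sum_i\nu_i,\cF)\ge\prod_i\Xi(\nu_i,\cF_i)$.
\end{enumerate}
If $\cF$ consists of support functions and $\nu$ is carried by a cap in the range of
$\pi_u$, then (W3) gives
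\begin{equation}\label{eq:chart}
  \Xi(\nu,\cF)=\Xi(\nu^u,\{h^u:h\in\cF\}),\qquad
  \nu^u(\mathrm dx)=(1+\|x\|^2)^{-1/2}\,\nu(\pi_u(\mathrm dx)).
\end{equation}

The next lemma recovers the individual coefficients from the series.

\begin{lemma}\label{lem:tauber}
If $\pu<\infty$, then $\limsup_n nW_n^{\alpha/n}\le e\alpha\pu$. If
$\pl=\pu=p\in(0,\infty)$, then $nW_n^{\alpha/n}\to e\alpha p$.
\end{lemma}

\begin{proof}
Write $\Xi(\lambda)=\Xi(\lambda\nu,\cF)$. For $p'>\pu$ and $\lambda^\alpha=n/(\alpha p')$
we have $W_n\le\lambda^{-n}\Xi(\lambda)\le(e\alpha p'/n)^{n/\alpha}$ for large $n$. This
proves the first claim. It also gives a constant $C$ with $W_k\le(C/k)^{k/\alpha}$ for all
$k\ge1$.

For the second claim put $\lambda_s=(sn/(\alpha p))^{1/\alpha}$, so that
$\ln\Xi(\lambda_s)=sn/\alpha+o(n)$. Fix a small $\delta>0$ and let
$\lambda=\lambda_{1+\delta}$. The terms of $\Xi(\lambda)$ of index at most $n$, and those
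of index at least $(1+2\delta)n$, have sum at most
\[
  (\lambda/\lambda_s)^{sn}\,\Xi(\lambda_s)
  =\exp\Big\{\frac{sn}\alpha\Big(1+\ln\frac{1+\delta}s\Big)+o(n)\Big\},
\]
with $s=1$ and $s=1+2\delta$ respectively. Since $1+\ln x<x$ for $x\ne1$, both sums are
exponentially smaller than $\Xi(\lambda)$. So for large $n$ there is $k\in[1,2\delta n]$
with $\lambda^{n+k}W_{n+k}\ge e^{(1+\delta)n/\alpha-o(n)}$. With $C'$ independent of
$\delta$,
\[
  \lambda^kW_k\le(C'n/k)^{k/\alpha}\le(C'/2\delta)^{2\delta n/\alpha}.
\]
Now $W_{n+k}\le W_nW_k$ gives
$\liminf nW_n^{\alpha/n}\ge\alpha p\,(1+\delta)^{-1}e^{1+\delta}(2\delta/C')^{2\delta}$.
Let $\delta\to0$.
\end{proof}

\section{Interpolation by convex functions}\label{sec:interp}

This section provides the geometric estimates. We first bound $\pu$ in a way that detects
null sets. We then treat configurations near a paraboloid, and finally configurations near
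an arbitrary compact convex set.

\subsection{A general upper bound}

We need the fact that the volume product of a convex body $A\subset\R^m$ with $0$ in its
interior satisfies $|A||A^\circ|\ge c_m>0$. For symmetric bodies this follows from John's
theorem. The general case follows from $(A-A)^\circ\subset A^\circ$ and the
Rogers--Shephard inequality $|A-A|\le\binom{2m}m|A|$.

\begin{lemma}\label{lem:packing}
Let $L\ge1$, $0<\omega\le1$, and let $E\subset LB$ be compact. Let $x_1,\dots,x_N\in E$,
and let $\ell_1,\dots,\ell_N$ be affine functions with gradients in $LB$ such that
$\ell_i(x_i)\ge\ell_j(x_i)+\omega$ for $i\ne j$. Then
\[
  N\le c_1\,\omega^{-m/2}\,|E+\sqrt\omega B|^{1/2},\qquad c_1=c_1(m,L).
\]
\end{lemma}

\begin{proof}
The $x_i$ are distinct, and so are the $\ell_i$. Add to $\ell_i$ the tangent function of
$\|x\|^2/2$ at $x_i$. The new functions, still called $\ell_i$, have gradients
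$z_i\in2LB$. The numbers $D_{ij}=\ell_i(x_i)-\ell_j(x_i)$ satisfy $D_{ii}=0$ and
\[
  D_{ij}\ge\omega+\tfrac12\|x_i-x_j\|^2\ge\max\{\omega,\sqrt\omega\,\|x_i-x_j\|\},
  \qquad i\ne j .
\]
Put
\[
  A_i=\conv\Big(\omega^{-1/2}B\cup\Big\{\frac{z_j-z_i}{D_{ij}}:j\ne i\Big\}\Big).
\]
If $v\in A_i^\circ$, then $\|v\|\le\sqrt\omega$ and
$\ell_j(x_i+v)-\ell_i(x_i+v)=\langle z_j-z_i,v\rangle-D_{ij}\le0$ for all $j$. Hence the
sets $x_i+A_i^\circ$ have disjoint interiors and lie in $E+\sqrt\omega B$.

We claim that $\langle a,x_k-x_i\rangle\le D_{ki}$ for $a\in\frac\omega2A_i$ and $k\ne i$.
This is clear for $\|a\|\le\sqrt\omega/2$. For $a=\frac\omega2(z_j-z_i)/D_{ij}$, the
identity $\langle z_j-z_i,x_k-x_i\rangle=D_{ij}+D_{ki}-D_{kj}$ gives
\[
  \langle a,x_k-x_i\rangle\le\frac\omega2+\frac\omega2\,\frac{D_{ki}}{D_{ij}}\le D_{ki}.
\]
The claim follows by convexity. It says that among the distinct affine functions
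$z\mapsto\langle z,x_k\rangle-\ell_k(x_k)$, the $i$-th is largest on
$z_i+\frac\omega2A_i$. So these sets also have disjoint interiors. They lie in $4LB$. By
the Cauchy--Schwarz inequality,
\[
  N\big(c_m(\omega/2)^m\big)^{1/2}\le\sum_i|A_i^\circ|^{1/2}\,|\tfrac\omega2A_i|^{1/2}
  \le|E+\sqrt\omega B|^{1/2}\,|4LB|^{1/2}.\qedhere
\]
\end{proof}

We shall use the elementary estimates
\begin{equation}\label{eq:series}
  \sum_{n\ge0}\frac{x^n}{(n!)^{1/\alpha}}\le e^{x^\alpha/\alpha}\quad(x\ge0),\qquad
  \ln\sum_{n\ge0}\frac{x^n}{(n!)^{1/\alpha}}\sim\frac{x^\alpha}\alpha\quad(x\to\infty).
\end{equation}
The first holds because $1/\alpha>1$. For the second, keep the term
$n=\lfloor x^\alpha\rfloor$.

\begin{lemma}\label{lem:crude}
Let $L\ge1$ and let $\nu$ be carried by a compact set $E\subset LB$. Let $\cF$ be a class
of convex functions on $\R^m$ whose values and subgradients on $E$ have norm at most $L$.
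Then $\pu(\nu,\cF)\le c_2\|\nu\|^\alpha|E|^\beta$ with $c_2=c_2(m,L)$.
\end{lemma}

\begin{proof}
Fix $V>|E|$ and put $\omega=(2c_1\sqrt V/n)^{2/m}$. Let $n\ge2$ be so large that
$\omega\le1$ and $|E+\sqrt\omega B|\le V$. For an admissible $n$-tuple with all $x_i\in E$
put
\[
  T_i=\max\{\ell(x_i):\ \ell\text{ affine},\ \|\nabla\ell\|\le L,\
  \ell(x_j)\le y_j\text{ for }j\ne i\}.
\]
Then $y_i\le T_i$, and $T_i$ does not depend on $y_i$. If $y_i\le T_i-\omega$, lowering a
maximizer gives an affine $\ell_i$ with $\ell_i(x_i)=y_i$ and $\ell_i(x_j)\le y_j-\omega$
for $j\ne i$. By Lemma~\ref{lem:packing} there are at most $n/2$ such indices.

So at least half of the indices satisfy $T_i-\omega<y_i\le T_i$. By symmetry, $n!\,W_n$ is
at most twice the measure of the admissible tuples for which $i=n$ has this property.
Integrating over $(x_n,y_n)$ first, we get $n!\,W_n\le2\|\nu\|\,\omega\,(n-1)!\,W_{n-1}$.
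Every $W_n$ is finite, and iteration gives
\[
  W_n\le C\big(c\,\|\nu\|V^{1/m}\big)^n(n!)^{-1/\alpha},
\]
with $c=c(m,L)$ and $C$ independent of $n$. Apply \eqref{eq:series}, note that
$\alpha/m=\beta$, and let $V\downarrow|E|$.
\end{proof}

\begin{lemma}\label{lem:sphere}
Let $\cF$ be a class of support functions of subsets of $LB^d$, and let $\nu,\nu'$ be
finite measures on $\Sp$. Then $\pu(\nu,\cF)\le c_3\|\nu\|^\alpha$ with $c_3=c_3(d,L)$.
Neither $\pu(\nu,\cF)$ nor $\pl(\nu,\cF)$ depends on the singular part of $\nu$. Each of
them changes by at most $c_3\|\nu-\nu'\|^\alpha$ when $\nu$ is replaced by $\nu'$.
\end{lemma}

\begin{proof}
The sphere is covered by the images of $[-1,1]^m$ under the $2d$ charts centred at the
coordinate directions. By (W2), \eqref{eq:chart} and Lemma~\ref{lem:crude} we get the
first bound, and also $\pu(\nu,\cF)=0$ if $\nu$ is carried by a compact $\sigma$-null set.
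A singular measure is the sum of such a measure and a measure of arbitrarily small mass,
so it has $\pu=0$ as well. The remaining claims follow from (W1) and (W2), since
$\nu'\le\nu+(\nu'-\nu)^+$.
\end{proof}

\subsection{Configurations near a paraboloid}

Let $q$ be a quadratic polynomial on $\R^m$ with positive definite Hessian, and let $U$ be
bounded and open. Denote by $\cC(U,q)$ the class of convex functions on $\R^m$ which equal
$q$ outside a compact subset of $U$. With $q_0(x)=\|x\|^2/2$ and $Q=(0,1)^m$, define
$w(U)=\ln\Xi(\Leb_U,\cC(U,q_0))$ and
\begin{equation}\label{eq:tau}
  p_d=\sup_{t>0}\frac{w(tQ)}{t^m},\qquad \tau_d=e^{2/m}(\alpha p_d)^{1/\alpha}.
\end{equation}

\begin{lemma}\label{lem:parab}
We have $0<p_d<\infty$. If $q$ has Hessian $A$ and $|\partial U|=0$, then
\[
  \pl(\Leb_U,\cC(U,q))=\pu(\Leb_U,\cC(U,q))=p_d\,(\det A)^\beta\,|U|.
\]
\end{lemma}

\begin{proof}
By (W3), adding an affine function to $q$ has no effect. In particular $w$ is translation
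invariant. The substitution $(x,y)\mapsto(tA^{1/2}x,t^2y)$ gives
\begin{equation}\label{eq:subst}
  \ln\Xi(\lambda\Leb_U,\cC(U,q))=w(tA^{1/2}U),\qquad \lambda=t^{m+2}(\det A)^{1/2}.
\end{equation}
Here $|tA^{1/2}U|=\lambda^\alpha(\det A)^\beta|U|$. So it is enough to prove that
$t^{-m}w(tU)\to p_d|U|$.

Let $U_1,\dots,U_k\subset U$ be disjoint and open, and let $\psi_i\in\cC(U_i,q_0)$. The
function $q_0+\sum_i(\psi_i-q_0)$ is locally convex, hence it belongs to $\cC(U,q_0)$. By
(W4), $w(U)\ge\sum_iw(U_i)$. Packing $tU$ with translates of a fixed cube $sQ$ and taking
the supremum over $s$, we obtain
\begin{equation}\label{eq:fekete}
  \liminf_{t\to\infty}t^{-m}w(tU)\ge p_d|U|.
\end{equation}
The members of $\cC(Q,q_0)$ are convex and equal $q_0$ outside $Q$, so their values and
subgradients on $\overline Q$ are uniformly bounded. Lemma~\ref{lem:crude},
\eqref{eq:subst} and \eqref{eq:fekete} for $U=Q$ show that $p_d<\infty$. Small smooth
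perturbations of $q_0$ are convex, so $W_1>0$ and $p_d>0$.

Finally, choose an open coordinate cube $Q'\supset\overline U$ and put
$V=Q'\setminus\overline U$. Then $w(tU)+w(tV)\le w(tQ')\le p_dt^m|Q'|$. Applying
\eqref{eq:fekete} to $V$ gives $\limsup t^{-m}w(tU)\le p_d|U|$.
\end{proof}

The following lemma turns a function which is only close to a paraboloid into one that is
pinned to a paraboloid. It also lets us insert a pinned function into a given convex
function.

\begin{lemma}\label{lem:glue}
Let $0<\delta<1$ and $r>0$. Let $\psi_1,\psi_2$ be convex functions on $\R^m$ with
\[
  \big|\psi_2(x)-\psi_1(x)-\delta\|x\|^2\big|\le\delta^2r^2/4\qquad\text{for }x\in rB.
\]
Put $b=\delta(1-\delta/2)r^2$. Let $\psi=\max\{\psi_1+b,\psi_2\}$ on $rB$ and
$\psi=\psi_2$ elsewhere. Then $\psi$ is convex and $0\le\psi-\psi_2\le\delta r^2$.
Moreover $\psi=\psi_1+b$ on $(1-\delta)rB$, and $\psi=\psi_2$ outside a compact subset of
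$\inter(rB)$.
\end{lemma}

\begin{proof}
On $rB$, the function $\psi_1+b-\psi_2$ differs from $b-\delta\|x\|^2$ by at most
$\delta^2r^2/4$. So it is at most $\delta r^2$, it is positive on $(1-\delta)rB$, and it
is negative near the boundary of $rB$. In particular $\psi$ is locally convex.
\end{proof}

\subsection{Configurations near a convex set}

Let $\cN_\e(K)$ be the class of support functions $h_M$ with $d_H(M,K)\le\e$.

\begin{theorem}\label{thm:local}
For every compact convex set $K\subset\R^d$ and every $\e>0$,
\[
  \inf_{\e'>0}\pu(\varphi,\cN_{\e'}(K))\ \le\ p_d\,\Omega(K)\ \le\ \pl(\varphi,\cN_\e(K)).
\]
\end{theorem}

\begin{proof}
We may assume $\e,\e'\le1$. By H\"older's inequality, replacing $g$ by $g'$ changes
$\Omega(K)$ by at most $\|g-g'\|_1^\alpha\|S_K\|^\beta\|\sigma\|^\beta$. In view of
Lemma~\ref{lem:sphere}, it suffices to prove the inequalities with $\varphi$ replaced by
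$\nu=g\sigma$, where $g$ is continuous and positive.

Put $\vartheta=p_d\,g^\alpha R_K^\beta$ and fix $\eta>0$. Let $u$ be a point at which
$A=A_K(u)$ exists. We claim that every sufficiently small closed cap $C$ centred at $u$
has the following two properties.
\begin{enumerate}
\item[(a)] There is $\e_C>0$ with
$\pu(\nu|_C,\cN_{\e_C}(K))\le(\vartheta(u)+\eta)\,\sigma(C)$.
\item[(b)] The class $\cF_C$ of members of $\cN_\e(K)$ which equal $h_K$ outside $C$
satisfies $\pl(\nu|_C,\cF_C)\ge(\vartheta(u)-\eta)\,\sigma(C)$.
\end{enumerate}
Let $q$ be the second order Taylor polynomial of $h_K^u$ at $0$, and fix a small
$\delta>0$. For all small $r\le1$ we have $|h_K^u-q|\le\delta^2r^2/8$ on $rB$, and the
density of $\nu^u$ on $rB$ lies between $(1-\delta)g(u)$ and $(1+\delta)g(u)$.

For (a), write $C=\pi_u((1-\delta)rB)$ and take $\e_C=\delta^2r^2/16$. Given
$h\in\cN_{\e_C}(K)$, apply Lemma~\ref{lem:glue} to $\psi_1=h^u$ and
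$\psi_2=q+\delta\|x\|^2$. It shows that $h^u+b$ agrees on $(1-\delta)rB$ with a member of
$\cC(\inter(rB),\psi_2)$. The constant $b$ does not depend on $h$. By \eqref{eq:chart},
(W1), (W3) and Lemma~\ref{lem:parab},
\[
  \pu(\nu|_C,\cN_{\e_C}(K))\le p_d\,\big((1+\delta)g(u)\big)^\alpha
  \det(A+2\delta I)^\beta\,|rB|.
\]
As $r\to0$ we have $\sigma(C)\sim(1-\delta)^m|rB|$. This gives (a) if $\delta$ was chosen
small enough.

Property (b) is trivial if $\det A=0$. Otherwise take $\delta$ so small that
$q_-=q-\delta\|x\|^2$ has positive definite Hessian. Write $C=\pi_u(rB)$ and put
$U=\inter((1-\delta)rB)\setminus s\mathbb Z^m$, where $s>0$. Every $\psi_1\in\cC(U,q_-)$
equals $q_-$ near each point of $s\mathbb Z^m$. On a lattice cube, therefore, $\psi_1$
lies above the tangent function of $q_-$ at a vertex and below the convex envelope of the
vertex values. It follows that $|\psi_1-q_-|\le m\|A\|s^2/2$. Choose $s$ so that this is at
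most $\delta^2r^2/8$.

Now apply Lemma~\ref{lem:glue} to $\psi_1$ and $\psi_2=h_K^u$. If $\delta r^2\le\e$, it
gives $h\in\cF_C$ with $h^u=\psi_1+b$ on $U$. Hence
\[
  \pl(\nu|_C,\cF_C)\ge p_d\,\big((1-\delta)g(u)\big)^\alpha
  \det(A-2\delta I)^\beta\,|(1-\delta)rB|,
\]
and (b) follows.

Almost every $u$ is also a Lebesgue point of $\vartheta$. By Vitali's covering theorem
there are finitely many disjoint closed caps $C_i$, with centres $u_i$, which satisfy (a),
(b) and
\[
  \Big|\int_{C_i}\vartheta\dint\sigma-\vartheta(u_i)\sigma(C_i)\Big|\le\eta\,\sigma(C_i),
\]
and whose complement $G$ satisfies $\nu(G)\le\eta$ and
$\int_G\vartheta\dint\sigma\le\eta$. Let $\e'=\min_i\e_{C_i}$. Then (W2), (a) and
Lemma~\ref{lem:sphere} give
\[
  \pu(\nu,\cN_{\e'}(K))\le p_d\,\Omega(K)+2\eta\|\sigma\|+c_3\eta^\alpha .
\]
Modifications of $h_K$ in the disjoint caps $C_i$ can be made simultaneously. So (W4) and
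(b) give
\[
  \pl(\nu,\cN_\e(K))\ge p_d\,\Omega(K)-2\eta\|\sigma\|-\eta .
\]
Let $\eta\to0$.
\end{proof}

\begin{lemma}\label{lem:families}
\begin{enumerate}
\item[(i)] $\Omega$ is upper semicontinuous.
\item[(ii)] If $\mathcal M$ is a compact family of compact convex sets, then
\[
  \pu(\varphi,\{h_M:M\in\mathcal M\})\le p_d\max_{\mathcal M}\Omega .
\]
\item[(iii)] $\pl(\varphi,\cN_\e(K))=\pu(\varphi,\cN_\e(K))
=p_d\max\{\Omega(M):d_H(M,K)\le\e\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $d_H(M,K)\le\e$, then
$p_d\Omega(M)\le\pl(\varphi,\cN_\e(M))\le\pu(\varphi,\cN_{2\e}(K))$. With
Theorem~\ref{thm:local} this gives (i). Part (ii) follows from Theorem~\ref{thm:local}, a
finite covering of $\mathcal M$, and (W1). It contains the upper bound in (iii). For the
lower bound, let $d_H(M,K)\le\e$ and $M_t=(1-t)M+tK$ with $0<t<1$. Then
$\cN_{t\e}(M_t)\subset\cN_\e(K)$, so
$\pl(\varphi,\cN_\e(K))\ge p_d\Omega(M_t)\ge p_d(1-t)^\alpha\Omega(M)$. Let $t\to0$.
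\end{proof}

\section{Cells with many facets}\label{sec:many}

The central result of this section is the following large deviation principle.

\begin{theorem}\label{thm:ldp}
Let $S\subset\cS_\varphi$ be a Borel set, with interior $S^\circ$ and closure
$\overline S$ in $\cS_\varphi$. Put $q_n(S)=\P(f(Z)=n,\ \shape(Z)\in S)$. Then, with
$\sup\emptyset=0$,
\[
  \sup_{S^\circ}\Lambda\ \le\ \liminf_{n\to\infty}n^{\frac2m}q_n(S)^{\frac1n}
  \ \le\ \limsup_{n\to\infty}n^{\frac2m}q_n(S)^{\frac1n}\ \le\ \sup_{\overline S}\Lambda .
\]
\end{theorem}

We first derive Theorem~\ref{thm:main} and Theorem~\ref{thm:shape}(i) from it, and then
prove it. The last three subsections concern the variational problem and the error term.

\subsection{Deducing Theorems \ref{thm:main} and \ref{thm:shape}(i) from Theorem
\ref{thm:ldp}}

By Lemma~\ref{lem:families}(i), $\Lambda$ attains its maximum on the compact set $\cS$. By
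homogeneity this maximum is $\Lambda_\varphi$. It is zero if $g=0$ almost everywhere.
Otherwise it is positive, since $\Omega(B^d)>0$.

The maximum is also attained on $\cS_\varphi$. Indeed, for a convex body $K$ let
$M\supset K$ be the intersection of the halfspaces $(u,h_K(u))$, $u\in\supp\varphi$. Using
a countable dense set of normals, we see that $M$ is an adapted convex body. Since
$h_M=h_K$ on $\supp\varphi$, we have $\Phi(M)=\Phi(K)$, and $\Omega(M)\ge\Omega(K)$ by
\eqref{eq:contact}. Theorem~\ref{thm:ldp} with $S=\cS_\varphi$ now gives
Theorem~\ref{thm:main}.

Let $\Lambda_\varphi>0$. By upper semicontinuity, $\cE_\varphi$ is compact and the compact
set
\begin{equation}\label{eq:gap}
  S_\e=\{K\in\cS_\varphi:d_H(K,\cE_\varphi)\ge\e\}\qquad\text{satisfies}\qquad
  \sup_{S_\e}\Lambda<\Lambda_\varphi .
\end{equation}
The upper bound for $S_\e$ and Theorem~\ref{thm:main} give Theorem~\ref{thm:shape}(i).

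\subsection{Proof of Theorem \ref{thm:ldp}}

By Stirling's formula, for any numbers $W_n\ge0$,
\begin{equation}\label{eq:stirling}
  n^{2/m}\big(c_\varphi(n-d)!\,W_n\big)^{1/n}
  =(1+o(1))\,e^{-1}\big(nW_n^{\alpha/n}\big)^{1/\alpha}.
\end{equation}
Note also that $e^{-1}(e\alpha p_d\Omega(K))^{1/\alpha}=\Lambda(K)$ for $K\in\cS$, by
\eqref{eq:tau}.

\medskip\noindent\emph{Upper bound.}
Let $\cF$ be the class of support functions of the compact family
$\{tK+z:K\in\overline S,\ t\in[0,1],\ z\in[0,1]^d\}$. The facet halfspaces of a polytope
$P$ are of the form $(u,h_P(u))$, so $M_n(S)\le W_n(\varphi,\cF)$. By
Lemma~\ref{lem:families}(ii), $\pu(\varphi,\cF)\le p_d\sup_{\overline S}\Omega$. The bound
follows from Theorem~\ref{thm:compl}, Lemma~\ref{lem:tauber} and \eqref{eq:stirling}.

\medskip\noindent\emph{Lower bound.}
Let $K\in S^\circ$ with $\Omega(K)>0$. Then $0\in\inter K$. For $\delta>0$ let $\cD$ be
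the set of polytopes $P$ with $d_H(P,K)\le\delta$ and facet normals in $\supp\varphi$. If
$\delta$ is small, every $P\in\cD$ has its shape in $S$, its centre in
$[-\frac12,\frac12]^d$, and $\Phi(P)<1+2\delta$. By \eqref{eq:scaling},
\begin{equation}\label{eq:DM}
  \mu_n(\cD)\le(1+2\delta)^{n-d}M_n(S).
\end{equation}
We shall find $\e>0$ and $C<\infty$ such that, for all large $n$,
\begin{equation}\label{eq:anchor}
  W_n:=W_n(\varphi,\cN_\e(K))\le C\mu_n(\cD).
\end{equation}
By Lemma~\ref{lem:families}(iii) and Lemma~\ref{lem:tauber},
$\lim nW_n^{\alpha/n}\ge e\alpha p_d\Omega(K)$. Hence \eqref{eq:stirling}, \eqref{eq:DM}
and \eqref{eq:anchor} give $\liminf n^{2/m}q_n(S)^{1/n}\ge\Lambda(K)/(1+2\delta)$. Letting
$\delta\to0$ then completes the proof.

The difficulty in \eqref{eq:anchor} is that the halfspaces of an admissible tuple may have
a large, even unbounded, intersection. We correct this with a bounded number of extra
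halfspaces. Since $K$ is adapted, there is a polytope with facet normals in $\supp\varphi$
which contains $K$ in its interior and lies in the interior of $K+\delta B^d$. Let it have
$k$ facets. Choose $\e\in(0,\delta)$ and bounded neighbourhoods
$A_1,\dots,A_k\subset\supp\varphi\times\R$ of its facet halfspaces, so small that the
following holds. Every set within distance $\e$ of $K$ which is compact and convex has
interior points, and any halfspaces $G_j\in A_j$ satisfy
\[
  K+\e B^d\subset G_1\cap\dots\cap G_k\subset K+\delta B^d .
\]
Each $A_j$ has finite positive measure $a_j$.

Let $n\ge k$, let $G_j\in A_j$, and let $H_i=(u_i,t_i)$, $i\le n$, be an admissible tuple.
Thus $t_i=h_M(u_i)$ for some $M$ with $d_H(M,K)\le\e$. We may assume that all
$u_i\in\supp\varphi$. For $0\le l\le n$ put
\[
  P_l=G_1\cap\dots\cap G_k\cap H_1\cap\dots\cap H_l .
\]
Then $M\subset P_l\subset K+\delta B^d$, so $P_l\in\cD$.

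Suppose that $H_i$ can be omitted without changing $P_n$. Since $M\subset P_n\subset H_i$,
the number $t_i$ is then the value at $u_i$ of the support function of the intersection of
the other $n+k-1$ halfspaces. By Fubini's theorem this happens only on a null set. Outside
this null set, $H_1,\dots,H_l$ define distinct facets of $P_l$ for every $l$.

A halfspace $G_j$ which defines a facet of $P_{l+1}$ also defines a facet of $P_l$. So
$f(P_{l+1})\le f(P_l)+1$. Since $f(P_0)\le n\le f(P_n)$, there is an $l$ with $f(P_l)=n$.
In other words, there is $J\subset\{1,\dots,k\}$ such that the $n$ halfspaces $G_j$,
$j\in J$, and $H_1,\dots,H_{n-|J|}$ define a polytope in $\cD$ with $n$ facets. The
remaining $|J|$ halfspaces $H_i$ form an admissible tuple. Summing over $J$, we get
\[
  n!\,W_n\prod_{j=1}^ka_j\ \le\ \sum_{J\subset\{1,\dots,k\}}
  n!\,\mu_n(\cD)\;|J|!\,W_{|J|}\prod_{j\notin J}a_j .
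\]
This is \eqref{eq:anchor}.\qed

\subsection{Proof of Theorem \ref{thm:values}}\label{sec:values}

(i) By Minkowski's existence theorem, $\varphi=S_L$ for a convex body $L$. Then $g=R_L$
and $\Phi(K)=d\,V(K,L,\dots,L)$. The affine surface area
$\as(K)=\int R_K^{d/(d+1)}\dint\sigma$ of any convex body satisfies
\[
  \as(K)\le d\,|B^d|^{2\beta}\,|K|^\alpha,
\]
with equality exactly for ellipsoids, see \cite{Lu91,Hug} and \cite[Section~10.5]{Sch}. We
apply in turn H\"older's inequality, this affine isoperimetric inequality, and Minkowski's
first inequality:
\begin{align*}
  \Omega(K)\le\as(K)^{\frac1d}\as(L)^{\frac{d-1}d}
  &\le d\,|B^d|^{2\beta}\big(|K|^{\frac1d}|L|^{\frac{d-1}d}\big)^\alpha\\
  &\le d\,|B^d|^{2\beta}\big(\Phi(K)/d\big)^\alpha
  =\sigma(\Sp)^{2\beta}\,\Phi(K)^\alpha .
\end{align*}
Since $2\beta/\alpha=2/m$, this is the stated bound. If a maximizer $K$ gives equality,
then $L$ is an ellipsoid. Conversely, if $L$ is an ellipsoid, then $K=L$ gives equality
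throughout.

(ii) Let $d=2$ and consider the class $\cC((0,t),q_0)$. Let $\Delta$ be the triangle
bounded by the tangents to the graph of $q_0$ at $0$ and $t$ and by the chord between
these two points of the graph. Its area is $t^3/8$. An admissible tuple lies in $\Delta$
and is in convex position together with the endpoints of the chord. Conversely, almost
every such tuple is admissible: join its points by a convex polygonal line which starts
and ends on the graph of $q_0$, slightly inside $(0,t)$.

For $n$ uniform points in a triangle, this event has probability $2^n/(n!\,(n+1)!)$, see
\cite{BRSZ}. Hence, by \eqref{eq:series},
\[
  w((0,t))=\ln\sum_{n\ge0}\frac{(t^3/4)^n}{(n!)^2(n+1)!}\sim3\cdot4^{-1/3}\,t .
\]
So $p_2=3\cdot4^{-1/3}$ and $\tau_2=e^2/4$.

In the plane, $h_K(v)+h_K(-v)=\frac12\int|\det(u,v)|\dint S_K(u)$. Therefore
$\Phi(K)=\int\zeta\dint S_K$, and $\zeta$ is continuous and positive. H\"older's
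inequality gives
\[
  \Omega(K)^3\le\int\zeta R_K\dint\sigma\,\Big(\int\sqrt{g/\zeta}\dint\sigma\Big)^2
  \le\Phi(K)\Big(\int\sqrt{g/\zeta}\dint\sigma\Big)^2 .
\]
If $g$ is not almost everywhere zero, equality holds exactly when $S_K$ is a multiple of
$g^{1/2}\zeta^{-3/2}\sigma$. This measure is even. By Minkowski's theorem it is the
surface area measure of a convex body, unique up to translation.\qed

\subsection{Proof of Theorem \ref{thm:error}}

For $g\in\cG$ write $\Lambda[g]=\Lambda_{g\sigma}$ and
$b_n[g]=n^{2/m}((n-d)!\,M_n(\cS))^{1/n}$, where $M_n(\cS)$ is computed for
$\varphi=g\sigma$. By Theorem~\ref{thm:main}, $b_n[g]\to\Lambda[g]>0$. The proof exploits
the fact that each $b_n$ is weakly continuous, whereas $\Lambda$ is not.

\begin{lemma}\label{lem:osc}
Let $g\in\cG$.
\begin{enumerate}
\item[(i)] If $g_j\in\cG$ converges to $g$ in the weak-$*$ topology of $L^\infty(\sigma)$,
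then $b_n[g_j]\to b_n[g]$ for every $n\ge d+1$.
\item[(ii)] Let $0<a<1$, and let $g_j\in\cG$ be proportional to $g(u)(1+a\cos(ju_1))$,
where $u_1$ is the first coordinate of $u$. Then $g_j\to g$ in the weak-$*$ topology, and
$\limsup_j\Lambda[g_j]<\Lambda[g]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Objects with index $j$ refer to $g_j$, and those without index refer to $g$. Under
weak-$*$ convergence, $\Phi_j\to\Phi$ uniformly on $\cS$, because all $\Phi_j$ are
$1$-Lipschitz.

(i) By this uniform convergence and \eqref{eq:scaling}, replacing the condition
$\Phi_j(P)<1$ by $\Phi(P)<1$ changes the measure defining $b_n[g_j]$ by a factor $1+o(1)$.
After the replacement, the measure is the integral of $g_j\otimes\dots\otimes g_j$ against
a bounded function on $(\Sp)^n$ which does not depend on $j$. The $g_j$ are uniformly
bounded, and product functions span a dense subspace of $L^1(\sigma^n)$. So the integral
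converges to the corresponding one for $g$.

(ii) The image of $\sigma$ under $u\mapsto u_1$ is absolutely continuous. By the
Riemann--Lebesgue lemma, for continuous $G$ the functions $G(\cos(ju_1))$ converge
weak-$*$ to the constant $\frac1{2\pi}\int_0^{2\pi}G(\cos t)\dint t$. Put $\rho=m/(m+1)$.
We get $g_j\to g$ and $g_j^\rho\to\theta g^\rho$, where by strict concavity
\[
  \theta=\frac1{2\pi}\int_0^{2\pi}(1+a\cos t)^\rho\dint t<1 .
\]
Choose $K_j\in\cS$ attaining the maximum for $g_j$. Passing to a subsequence along which
the upper limit is attained, we may assume $K_j\to K\in\cS$. Then $\Phi_j(K_j)\to1$, and
$S_{K_j}\to S_K$ weakly. For continuous $\chi>0$, H\"older's inequality gives
\[
  \Omega_j(K_j)\le\Big(\int\chi\dint S_{K_j}\Big)^\beta
  \Big(\int g_j^\rho\,\chi^{-\frac1{m+1}}\dint\sigma\Big)^{1-\beta},
\]
and therefore
\begin{equation}\label{eq:chi}
  \limsup_j\Omega_j(K_j)\le\theta^{1-\beta}\Big(\int\chi\dint S_K\Big)^\beta
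  \Big(\int g^\rho\chi^{-\frac1{m+1}}\dint\sigma\Big)^{1-\beta}.
\end{equation}
By approximation in $L^1(\sigma+S_K)$, inequality \eqref{eq:chi} extends to Borel
functions $\chi$ bounded away from $0$ and $\infty$.

We now optimize over $\chi$, as in Lutwak's definition of affine surface area \cite{Lu91}.
For $0<s<1$ let $\chi$ be the function $g^\alpha R_K^{\beta-1}\in(0,\infty]$ truncated to
$[s,1/s]$, and redefine $\chi=s$ on a $\sigma$-null set carrying the singular part of
$S_K$. The two integrals in \eqref{eq:chi} are then at most $\Omega(K)+s\|S_K\|$ and
$\Omega(K)+s^{1/(m+1)}\int g^\rho\dint\sigma$. Letting $s\to0$ gives
$\limsup\Omega_j(K_j)\le\theta^{1-\beta}\Omega(K)$. Hence
$\limsup\Lambda[g_j]\le\theta^{(1-\beta)/\alpha}\Lambda[g]$.
\end{proof}

Put $\e_n'=|\e_n|+n^{-1/2}$, and for $N\ge d+1$ let
\[
  \cG_N=\{g\in\cG:\ b_n[g]\le e^{\e_n'}\Lambda[g]\ \text{ for all }n\ge N\}.
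\]
Both $b_n$ and $\Lambda$ are continuous in the uniform metric. For $b_n$ this follows from
Lemma~\ref{lem:osc}(i). For $\Lambda$, note that $|g'/g-1|\le\delta$ implies that
$\Omega^{1/\alpha}$ and $\Phi$ change by factors in $[1-\delta,1+\delta]$. So $\cG_N$ is
closed.

Suppose that $g$ is an interior point of $\cG_N$. If $a$ is small, the densities $g_j$ of
Lemma~\ref{lem:osc}(ii) belong to $\cG_N$ for all large $j$. Letting $j\to\infty$, we get
\[
  b_n[g]\le e^{\e_n'}\limsup_j\Lambda[g_j]\qquad\text{for all }n\ge N.
\]
Letting $n\to\infty$, we get $\Lambda[g]\le\limsup_j\Lambda[g_j]$. This contradicts the
lemma.

Thus $\bigcup_N\cG_N$ is meagre. For $g$ outside it, $b_n[g]>e^{\e_n'}\Lambda[g]$ for
infinitely many $n$. The theorem follows from Theorem~\ref{thm:compl}, since the term
$n^{-1/2}$ in $\e_n'$ absorbs the factor $c_\varphi$.\qed

\subsection{Proof of Theorem \ref{thm:shape}(ii)}

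The set $\cE_\varphi$ is invariant under $K\mapsto-K$, and under all rotations in the
isotropic case. So we only have to prove uniqueness. For $d=2$ this was done in
Section~\ref{sec:values}. Assume from now on that $\varphi=g\sigma$ with
$g\in L^2(\sigma)$.

The Monge--Amp\`ere measure of a convex function $\psi$ is
$\MA_\psi(E)=|\partial\psi(E)|$. The set $\partial h_K^u(x)$ is the projection to
$u^\perp$ of the face of $K$ with outer normal $\pi_u(x)$. Hence
\begin{equation}\label{eq:MA}
  \MA_{h_K^u}(E)=\int_{\pi_u(E)}\langle v,u\rangle\dint S_K(v).
\end{equation}
We use two classical facts \cite[Theorem~1.6.2 and Lemma~1.4.1]{Gu}. First, for any finite
measure on an open ball and any continuous boundary data, there is a convex function,
continuous on the closed ball, with this Monge--Amp\`ere measure and these boundary
values. Second, if two such functions satisfy $\psi\le\psi'$ with equality on the
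boundary, then $\MA_{\psi'}$ has total mass at most that of $\MA_\psi$.

\begin{lemma}\label{lem:ac}
If $K\in\cE_\varphi$, then $S_K=\mathbf 1_{\{g>0\}}R_K\,\sigma$.
\end{lemma}

\begin{proof}
Put $F=\mathbf 1_{\{g>0\}}(R_K^\beta+g^{2\beta})^{1/\beta}$. This function is integrable
because $g\in L^2$, and it satisfies
\begin{equation}\label{eq:F}
  g^\alpha F^\beta=g^\alpha R_K^\beta+g .
\end{equation}
Suppose that the lemma fails. Then $S_K$ has a non-zero part which is singular with
respect to $F\sigma$. By the differentiation theorem for Radon measures, there is a point
$u$ such that, for all small $r$, the open cap $C=\pi_u(\inter(rB))$ satisfies
\begin{equation}\label{eq:excess}
  \int_C\langle v,u\rangle\dint S_K(v)>\int_C\langle v,u\rangle F(v)\dint\sigma(v).
\end{equation}
Fix such an $r$, so small that the oscillation $\kappa$ of $h_K^u$ on $rB$ satisfies
$\kappa\,\Omega(K)<1$.

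Let $\psi$ be the convex function on $rB$ which has the boundary values of $h_K^u$ and
satisfies $\MA_\psi(E)=\int_{\pi_u(E)}\langle v,u\rangle F\dint\sigma$ in the open ball.
By \eqref{eq:MA} and \eqref{eq:excess}, the inequality $\psi\le h_K^u$ cannot hold
everywhere. So for some $\eta>0$ the open set $E=\{\psi-\eta>h_K^u\}$ is non-empty. Its
closure lies in the open ball.

Replacing $h_K^u$ by $\psi-\eta$ on $E$ gives a convex function, and hence a convex body
$M\supsetneq K$. We have $h_M=h_K$ outside $O=\pi_u(E)$. Also $h_M-h_K\le\kappa$, since
$\psi$ is at most its maximum on the boundary. By \eqref{eq:MA}, $R_M=F$ almost everywhere
on $O$. By \eqref{eq:contact}, $R_M\ge R_K$ almost everywhere outside $O$. Using
\eqref{eq:F}, the maximality of $K$, and $\Phi(M)\ge\Phi(K)=1$, we obtain
\[
  \varphi(O)\le\Omega(M)-\Omega(K)\le\Omega(K)\big(\Phi(M)^\alpha-1\big)
  \le\Omega(K)\,\kappa\,\varphi(O).
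\]
Thus $\varphi(O)=0$. Since $O$ is open, $h_M=h_K$ on $\supp\varphi$.

It follows that every polytope which contains $K$ and has its facet normals in
$\supp\varphi$ also contains $M$. As $K$ is an adapted convex body, there are such
polytopes arbitrarily close to $K$. So $M\subset K$, a contradiction.
\end{proof}

Now let $K_0,K_1\in\cE_\varphi$ and $K=\frac12(K_0+K_1)$, so that $\Phi(K)=1$. Minkowski's
determinant inequality gives $R_K^{1/m}\ge\frac12(R_{K_0}^{1/m}+R_{K_1}^{1/m})$ almost
everywhere. Since $t\mapsto t^\alpha$ is increasing and strictly concave,
\[
  R_K^\beta\ge\tfrac12\big(R_{K_0}^\beta+R_{K_1}^\beta\big),
\]
with strict inequality where $R_{K_0}\ne R_{K_1}$. By maximality, $R_{K_0}=R_{K_1}$ almost
everywhere on $\{g>0\}$. Lemma~\ref{lem:ac} gives $S_{K_0}=S_{K_1}$. Both bodies are
centred, so Minkowski's uniqueness theorem gives $K_0=K_1$.\qed

\section{Big cells}\label{sec:big}

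It remains to prove Theorem~\ref{thm:big}. For a Borel set $S\subset\cS_\varphi$ put
$r_l(S)=\sum_{n\ge l+d+1}q_n(S)$. As in \cite[Section~5]{BCR}, the gamma distribution in
Theorem~\ref{thm:compl} gives
\begin{equation}\label{eq:tail}
  e^{\gamma a}\,\P(\Phi(Z)>a,\ \shape(Z)\in S)
  =\sum_{l\ge0}r_l(S)\frac{(\gamma a)^l}{l!}.
\end{equation}

Let $S$ be closed and $\Lambda'>\sup_S\Lambda$. Theorem~\ref{thm:ldp} and Stirling's
formula give a constant $C$ with $r_l(S)\le C(e^{-2/m}\Lambda')^l(l!)^{-2/m}$ for all $l$.
By \eqref{eq:series}, the logarithm of \eqref{eq:tail} is at most
\[
  \ln C+\frac1\alpha\big(e^{-2/m}\Lambda'\gamma a\big)^\alpha .
\]

For a lower bound take $S=\cS_\varphi$. Then \eqref{eq:tail} is at least $r_0(S)=1$, which
suffices if $\Lambda_\varphi=0$. Otherwise let $0<\Lambda''<\Lambda_\varphi$. By
Theorem~\ref{thm:main} there is $c>0$ with
$r_l(S)\ge c\,(e^{-2/m}\Lambda'')^l(l!)^{-2/m}$ for all $l$. By \eqref{eq:series}, the
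logarithm of \eqref{eq:tail} is at least
\[
  \frac{1+o(1)}\alpha\big(e^{-2/m}\Lambda''\gamma a\big)^\alpha .
\]

Since $2\alpha/m=2/(d+1)$, the two bounds for $S=\cS_\varphi$ prove the first assertion of
Theorem~\ref{thm:big}. The second follows from the first and from the upper bound for the
set $S_\e$ in \eqref{eq:gap}.\qed

\begin{remark}\label{rem:zero}
Let $Z_0$ be the cell containing the origin. On polytopes with $n$ facets, its law is
$\gamma^n\mathbf 1(0\in P)e^{-\gamma\Phi(P)}\mu_n(\mathrm dP)$. By homogeneity,
\[
  \P(f(Z_0)=n,\ \shape(Z_0)\in S)=n!\,\mu_n\big(0\in P,\ \Phi(P)<1,\ \shape(P)\in S\big).
\]
Given $f(Z_0)=n$, the variable $\Phi(Z_0)$ is independent of the shape and gamma
distributed with shape parameter $n$ and rate $\gamma$. The upper bound in
Theorem~\ref{thm:ldp} carries over because the polytopes on the right have their centres
in a fixed ball. The lower bound carries over because the polytopes in $\cD$ contain the
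origin when $\delta$ is small. Hence Theorems~\ref{thm:main}, \ref{thm:shape},
\ref{thm:big} and \ref{thm:ldp} hold for $Z_0$ with the same $\Lambda_\varphi$ and
$\cE_\varphi$.
\end{remark}

\end{document}
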